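\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title[Density thresholds for individual configurations]{Near-optimal density thresholds for individual point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical density of a finite configuration is the threshold above which a measurable subset of $\R^d$ has to contain isometric copies of all its large dilates. For $n$ points it is at most $1-1/(n-1)$. Kova\v{c} and Santos Sep\v{c}i\'{c} used a random procedure to produce one collinear configuration for which it is $1-O((\log n)/n)$. We show that this nearly maximal value is the rule. It is attained by every $n$-point subset of $\Z^2$ of polynomial diameter, by every dense subset of a large grid in any dimension, and by a polynomially small perturbation of every bounded configuration. This determines the distance of the critical density from $1$, up to a logarithmic factor, for each of these configurations, arithmetic progressions included. The earlier obstructions were unions of annuli, and we prove that such sets can miss the correct answer by a power of $n$. Our obstruction is a bracket cubic polynomial, used at scales whose squares are extremely close to integers.
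\end{abstract}

\maketitle

\section{Introduction}

Euclidean density theorems look for all large dilates of a given finite configuration inside a large measurable set. Positive density is enough for a pair of points \cite{FKW90,Bou86}, and in suitable dimensions also for non-degenerate simplices \cite{Bou86} and their products \cite{LM22}. Bourgain \cite{Bou86} noticed that it is not enough for a three-term arithmetic progression, and Graham \cite{Gra94} extended this to all configurations that do not lie on a sphere. For these configurations one wants to know how dense the set has to be.

The \emph{upper Banach density} and the \emph{density} of a measurable set $E\subseteq\R^d$ are
\[ \overline{\delta}(E):=\lim_{R\to\infty}\sup_{x\in\R^d}\frac{\vol(E\cap(x+[0,R]^d))}{R^d},
\qquad
\textup{d}(E):=\lim_{R\to\infty}\frac{\vol(E\cap[-R,R]^d)}{(2R)^d}, \]
the latter being defined only when the limit exists. In that case $\textup{d}(E)\leq\overline{\delta}(E)$. Let $P\subseteq\R^d$ be finite. We say that $E$ \emph{omits large dilates of $P$} if there are scales $r_j\to\infty$ such that no isometric copy of any $r_jP$ lies in $E$. The \emph{critical density} of $P$ is
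\[ \rho_d(P):=\sup\big\{\overline{\delta}(E) \,:\, E\subseteq\R^d \text{ is measurable and omits large dilates of } P\big\}. \]
Graham's theorem says that $\rho_d(P)>0$ for non-spherical $P$. The quantitative theory was started by Falconer, Kova\v{c}, and Yavicoli.

\begin{question}[{\cite[Question~1.6]{FKY22}}]
How large can $\rho_d(P)$ be for an $n$-point configuration $P$?
\end{question}

They proved \cite[Theorem~1.4]{FKY22} that, for $d\geq2$,
\begin{equation}\label{eq:upper}
\rho_d(P)\leq 1-\frac{1}{n-1}\qquad\text{whenever } \card P=n\geq2,
\end{equation}
and that the progression $\{0,1,\ldots,n-1\}$ has critical density at least $1-10n^{-1/5}\log n$. Kova\v{c} and Santos Sep\v{c}i\'{c} \cite{KS26} then showed that \eqref{eq:upper} is sharp up to a logarithm: some $n$-point configuration has critical density $1-O((\log n)/n)$. Their configuration is a sparse random subset of a long progression. For the progression itself they obtained $1-O(n^{-1/2})$. As far as we know, $1-\rho_d(P)$ has not been determined up to a logarithmic factor for any explicit sequence of configurations with critical densities tending to $1$.

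We do this for large classes of configurations at once. In the plane, no assumption on the shape is needed. Throughout, $\R^k$ is identified with $\R^k\times\{0\}^{d-k}\subseteq\R^d$.

\begin{theorem}\label{thm:plane}
For all $d\geq2$ and $K\geq1$ there is a constant $C_{d,K}$ such that every configuration $P\subseteq\Z^2$ with $n\geq2$ points and diameter at most $n^K$ satisfies
\[ 1-C_{d,K}\frac{\log n}{n}\leq\rho_d(P)\leq1-\frac1{n-1}. \]
\end{theorem}

In higher dimensions some assumption is unavoidable for our method, since such a configuration can lie on a sphere. The next theorem covers, in particular, all large grids.

\begin{theorem}\label{thm:grid}
Let $2\leq k\leq d$. Every configuration $P\subseteq\{1,\ldots,m\}^k$ with $n\geq4km^{k-1}$ points satisfies
\[ 1-C_d\frac{\log n}{n}\leq\rho_d(P)\leq1-\frac1{n-1}, \]
where $C_d$ depends only on $d$.
\end{theorem}

The sets used for the Euclidean problem in \cite{Bou86,Gra94,FKY22,KS26} are \emph{radial}, meaning that membership of $x$ depends only on $|x|$. Such sets cannot prove Theorem~\ref{thm:grid} in general. For finite $P\subseteq\R^k$ put
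\[ \chi(P):=\min_{b\in\R^k}\card\big\{|p|^2+b\cdot p \,:\, p\in P\big\}, \]
which is the least number of concentric spheres that cover $P$. It measures what radial sets can do.

\begin{theorem}\label{thm:radial}
Let $1\leq k\leq d$ and $N\geq2$ be integers and let $P\subseteq\{0,\ldots,N\}^k$ be nonempty.
\begin{itemize}
\item[(a)] Some radial set $E\subseteq\R^d$ omits large dilates of $P$ and has
\[ \textup{d}(E)\geq1-C_k\frac{\log N}{\chi(P)}, \]
where $C_k$ depends only on $k$.
\item[(b)] If $d>k$, then every measurable radial set $E\subseteq\R^d$ with $\overline{\delta}(E)>1-1/\chi(P)$ contains an isometric copy of $rP$ for every $r>0$.
\end{itemize}
\end{theorem}

Collinear configurations have $\chi(P)\geq n/2$. Thus (a) gives the bound $1-C(\log n)/n$ for the $n$-term arithmetic progression, with an absolute constant in all dimensions. On the other hand, the grid $\{1,\ldots,m\}^k$ has $\chi(P)\leq km^2$. For $d>k\geq3$, the complement of a radial obstruction to this grid therefore has density at least $n^{-2/k}/k$, while the truth is $n^{-1+o(1)}$.

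Theorems~\ref{thm:plane} and~\ref{thm:grid} follow from a general result, in which $\chi(P)$ is replaced by its cubic analogue
\[ \tau(P):=\min_{Q}\card\big\{|p|^2p+Q(p) \,:\, p\in P\big\}. \]
Here $Q$ ranges over all polynomial maps $\R^k\to\R^k$ of degree at most $2$.

\begin{theorem}\label{thm:main}
Let $1\leq k\leq d$ and $N\geq2$ be integers. For every nonempty $P\subseteq\{0,\ldots,N\}^k$ there exist
\begin{itemize}
\item a Borel set $E\subseteq\R^d$ of density
\[ \textup{d}(E)\geq1-C_d\frac{\log N}{\tau(P)}, \]
\item and scales $r_j\to\infty$ that depend only on $d$, $k$, and $N$,
\end{itemize}
such that no isometric copy of any $r_jP$ lies in $E$. The constant $C_d$ depends only on $d$.
\end{theorem}

We will see that every $n$-point set $P\subseteq\R^2$ satisfies
\begin{equation}\label{eq:tauplane}
\tau(P)\geq\frac{n-s(P)}{9},
\end{equation}
where $s(P)$ is the largest number of points of $P$ on a circle. So in the plane Theorem~\ref{thm:main} is a quantitative form of Graham's theorem for integer configurations, in terms of the number of points that have to be deleted to make $P$ concyclic.

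For example, let $P_t$ consist of all integer points on the two circles about the origin with radii $65^t$ and $2\cdot65^t$. Each of them carries $4(2t+1)^2$ points \cite[Theorem~278]{HW}, so $\rho_d(P_t)=1-O_d(1/t)$. Yet for $d\geq3$ no radial set of density greater than $1/2$ omits large dilates of $P_t$.

Nearly extremal configurations are also found close to any given one.

\begin{corollary}\label{cor:perturb}
Let $d$ and $K$ be positive integers and $n\geq2$. The points of any $n$-point configuration in $[0,1]^d$ can be moved, each by at most $n^{-K}$, so that they form an $n$-point configuration $P'$ with
\[ \rho_d(P')\geq1-C_{d,K}\frac{\log n}{n}. \]
\end{corollary}

Let us be clear about what is not proved. We do not remove the logarithm, so the bound $1-O(1/n)$ conjectured in \cite{KS26} for the worst configuration is not established here. We also do not know whether the dependence on the diameter is needed, or whether Theorem~\ref{thm:main} is nearly sharp when $\tau(P)$ is much smaller than $n$.

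We now describe the construction. Write $\fr{t}$ for the fractional part of $t$, taken coordinatewise for vectors, and define
\begin{equation}\label{eq:Phi}
\Phi\colon\R^d\to[0,1)^{2d+1},\qquad
\Phi(y):=\Big(\fr{|y|^2},\ \fr{y},\ \big\langle\fr{|y|^2}\,y\big\rangle\Big).
\end{equation}
For a positive integer $M$, split $[0,1)^{2d+1}$ into $M^{2d+1}$ half-open cubes of side $1/M$. Their preimages under $\Phi$ will be called the \emph{$M$-cells} of $\R^d$. Theorem~\ref{thm:main} reduces to the following deterministic statement.

\begin{proposition}\label{prop:cells}
Let $1\leq k\leq d$ and $N\geq2$ be integers. There exist a positive integer $M$ and scales $r_j\to\infty$ such that the following holds for every nonempty $P\subseteq\{0,\ldots,N\}^k$.
\begin{itemize}
\item[(i)] Each isometric copy of each $r_jP$ meets at least $\tau(P)$ different $M$-cells.
\item[(ii)] As $j$ and the copy vary, the collection of $M$-cells met by the copy takes at most $N^{O_d(1)}$ different values.
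\end{itemize}
\end{proposition}

Consider a copy $y=x+rUp$, $p\in P$, where $U$ is a linear isometry. Then $|y|^2$ is a quadratic polynomial in $p$, and only its leading part $r^2|p|^2$ is the same for all copies. This is the rigidity that radial sets use. Now reduce $|y|^2$ modulo $1$ and only afterwards multiply it by $y$. Up to carries, the result is a cubic polynomial in $p$ with leading part $\fr{r^2}\,r\,|p|^2Up$. We choose the scales so that $\fr{r^2}\,r$ is a small constant. The leading part then stays bounded and bounded away from zero, however large $r$ is and whatever the rotation is. Part (i) says that the lower-order terms and the carries cannot hide it.

Selecting cells at random and counting sign patterns, as we do to deduce Theorem~\ref{thm:main}, is a technique of Conlon and Fox \cite{CF19} and Conlon and Wu \cite{CW23}. The latter paper applies it to $|y|^2$ modulo a prime in order to hit all long unit progressions, and Theorem~\ref{thm:radial}(a) is a refinement of that argument. In \cite{KS26} the randomness is in the configuration instead. Expressions like the last component of \eqref{eq:Phi} are bracket polynomials, which arise from nilmanifolds \cite{BL07}; see \cite{FKW90,Zie06} for the role of nilsystems in Euclidean density theorems. What is new here is their use as obstructions at specially chosen scales.

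\subsection*{Notation}
We write $|x|$ for the Euclidean norm, $\vol$ for the Lebesgue measure, and $\e(t):=\exp(2\pi it)$. For $t\in\R$, the number $\|t\|$ is the distance from $t$ to $\Z$. For a vector, $\|x\|$ is the maximum of $\|x_i\|$ over its coordinates. Congruences are modulo $1$ in each coordinate. Subscripts on $O$ indicate the parameters on which the implied constant may depend. The \emph{leading form} of a polynomial is its homogeneous part of top degree. Every isometric copy of $rP$ in $\R^d$, for $P\subseteq\R^k$, has the form $\{x+rUp:p\in P\}$ with $x\in\R^d$ and a linear isometry $U\colon\R^k\to\R^d$. The critical density is unchanged by translating or dilating $P$.

\section{Reduction of Theorems~\ref{thm:plane}, \ref{thm:grid}, and~\ref{thm:main} to Proposition~\ref{prop:cells}}
\label{sec:reduction}

In this section we assume Proposition~\ref{prop:cells}. The standard Lemmas~\ref{lem:cramer}--\ref{lem:equi} are proved in the appendix.

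\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M$ and $(r_j)_j$ from Proposition~\ref{prop:cells}. To each isometric copy of each $r_jP$ associate the collection of $M$-cells that it meets. There are at most $N^{O_d(1)}$ such collections and each has at least $\tau(P)$ members. By Lemma~\ref{lem:hitting}, some family $\mathcal{S}$ of $M$-cells has a member in every one of these collections and satisfies
\[ \card\mathcal{S}\leq C_d\frac{\log N}{\tau(P)}M^{2d+1}. \]
Let $E$ be the union of the $M$-cells that are not in $\mathcal{S}$. It is a Borel set, and every copy of every $r_jP$ has a point outside $E$. Each $M$-cell has density $M^{-2d-1}$ by Lemma~\ref{lem:equi}, so $\textup{d}(E)=1-M^{-2d-1}\card\mathcal{S}$.
\end{proof}

The upper bounds in Theorems~\ref{thm:plane} and~\ref{thm:grid} are \eqref{eq:upper}. For the lower bounds it remains to estimate $\tau(P)$. We use B\'{e}zout's theorem in two classical forms. Two coprime real polynomials of degree $3$ in two variables have at most $9$ common zeros. A system of $k$ real polynomial equations of degree $3$ in $k$ unknowns has at most $3^k$ solutions at which its Jacobian determinant is nonzero \cite[Section~11.5]{BCR98}.

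\begin{proof}[Proof of \eqref{eq:tauplane} and of Theorem~\ref{thm:plane}]
Let $F(p)=|p|^2p+Q(p)$ be a map on $\R^2$ with $\deg Q\leq2$, and take $w\in\R^2$. The two components of $F-w$ have leading forms $|p|^2p_1$ and $|p|^2p_2$. If the components are coprime, then the fiber $F^{-1}(w)$ has at most $9$ points.

Otherwise we call $w$ exceptional. The leading form of a nonconstant common factor divides $|p|^2$, which is irreducible over $\R$. Hence
\begin{equation}\label{eq:factor}
F(p)-w=(|p|^2+b\cdot p+c)(p-a)
\end{equation}
for some $a,b\in\R^2$ and $c\in\R$. The fiber is then contained in the union of a circle and the point $a$.

There is at most one exceptional value. Indeed, the homogeneous quadratic part of \eqref{eq:factor} is $(b\cdot p)p-|p|^2a$. This expression is linear in $(a,b)$ and vanishes identically only for $a=b=0$, as one sees by first taking a nonzero $p$ orthogonal to $a$. So $F$ determines $a$ and $b$. The linear part $cp-(b\cdot p)a$ then determines $c$, and \eqref{eq:factor} determines $w$.

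Thus every fiber contains at most $9$ points of $P$, except possibly one, which contains at most $s(P)+1$. It follows that $n\leq9\card F(P)+s(P)$, which proves \eqref{eq:tauplane}.

Now let $P$ be as in Theorem~\ref{thm:plane}. Translate it into $\{0,\ldots,N\}^2$ with $N=\lceil n^K\rceil$. By Cramer's rule, a circle through three points of $P$ has center $(a_1/D,a_2/D)$ with integers $1\leq D=O(N^2)$ and $a_1,a_2=O(N^3)$. Its integer points solve
\[ (Dp_1-a_1)^2+(Dp_2-a_2)^2=h \]
for a positive integer $h=O(N^6)$. The number of representations of $h$ as a sum of two squares is $O_\eta(h^\eta)$ for every $\eta>0$ \cite[Theorem~338]{HW}. Taking $\eta=1/(12K)$ gives $s(P)=O_K(n^{1/2})$. For $n$ large in terms of $K$ we get $\tau(P)\geq n/18$, and Theorem~\ref{thm:main} applies. For the remaining $n$ the lower bound is trivial once $C_{d,K}$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
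Let $P\subseteq\R^k$ have $n$ points and let $F(p)=|p|^2p+Q(p)$ attain the minimum in the definition of $\tau(P)$. Its Jacobian determinant $\Delta(p)$ is a polynomial with leading form
\[ \det\big(|p|^2I+2pp^{\mathsf T}\big)=3|p|^{2k}. \]
Every fiber of $F$ has at most $3^k$ points at which $\Delta\neq0$, so
\begin{equation}\label{eq:taugeneral}
\tau(P)\geq3^{-k}\big(n-\card\{p\in P:\Delta(p)=0\}\big).
\end{equation}
The restriction of $\Delta$ to any line has degree exactly $2k$. If $P$ is as in the theorem, then it is covered by $m^{k-1}$ lines, so $\Delta$ vanishes at no more than $2km^{k-1}\leq n/2$ of its points. Therefore $\tau(P)\geq3^{-k}n/2$. Since $2\leq m\leq n$, Theorem~\ref{thm:main} with $N=m$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perturb}]
Let $\mathcal{V}$ be the space of real polynomials of degree at most $2d$ on $\R^d$. Put $\kappa=\dim\mathcal{V}$ and $N=2d^2n^{\kappa+K}$. We may assume that $n\geq2\kappa$. Divide $[0,1]^d$ into closed cubes of side $n^{-K}/d$. Each of them has diameter at most $n^{-K}$ and meets $N^{-1}\Z^d$ in a grid with $2dn^\kappa+1$ points on a side.

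Move the points one at a time. For each set $A$ of fewer than $\kappa$ points that have already been placed, choose a nonzero $f_A\in\mathcal{V}$ vanishing on $A$. The product of all $f_A$ has degree at most $2dn^\kappa$, so it cannot vanish on the whole grid in a cube containing the next point. Move that point to a point of this grid at which the product is nonzero.

The resulting points are distinct. By induction, the evaluations at any $\kappa$ or fewer of them are linearly independent functionals on $\mathcal{V}$. So no nonzero member of $\mathcal{V}$ vanishes at $\kappa$ points of $P'$, and the same is true of $NP'\subseteq\{0,\ldots,N\}^d$. Now \eqref{eq:taugeneral} with $k=d$ gives $\tau(NP')\geq3^{-d}n/2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proof of Proposition~\ref{prop:cells}}
\label{sec:cells}

Let $s=\binom{k+2}{2}$ be the number of monomials of degree at most $2$ in $k$ variables, and set
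\begin{equation}\label{eq:parameters}
H:=2kN^3,\quad L:=(s+1)!\,(2H)^{s+1},\quad \varepsilon:=\frac{1}{4kHL^2},\quad M:=13dkH^2L^4.
\end{equation}
Note that $H$, $L$, and $M$ are at most $N^{O_d(1)}$. The function $r\mapsto r^2-\varepsilon/r$ increases from $-\infty$ to $\infty$ on $(0,\infty)$. For every positive integer $j$, let $r_j$ be the positive solution of
\begin{equation}\label{eq:scales}
r_j^2=j+\frac{\varepsilon}{r_j}.
\end{equation}
Then $r_j\to\infty$. We discard finitely many indices so that $kN^2\varepsilon/r_j\leq1/M$ for all remaining $j$.

Fix one such $j$, write $r=r_j$ and $\theta=\varepsilon/r$, and consider a copy of $rP$ parametrized by
\[ y(p):=x+rUp. \]
By \eqref{eq:scales},
\[ |y(p)|^2=|x|^2+2r(U^{\mathsf T}x)\cdot p+(j+\theta)|p|^2. \]
Hence, for $p\in\Z^k$,
\begin{equation}\label{eq:q}
|y(p)|^2\equiv q(p):=\alpha+\beta\cdot p+\theta|p|^2,
\end{equation}
where $\alpha=\fr{|x|^2}$ and $\beta=\fr{2rU^{\mathsf T}x}$. For $p\in P$ split $q(p)$ into its integer and fractional parts,
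\[ q(p)=J(p)+u(p),\qquad J(p)\in\Z,\qquad u(p)=\fr{|y(p)|^2}. \]
We have $0\leq\theta|p|^2\leq1/M$ on $P$, and therefore $0\leq J(p)\leq kN+1\leq H$.

\begin{proof}[Proof of part \textup{(i)}]
For $p,p'\in P$ write $p\sim p'$ if $y(p)$ and $y(p')$ lie in the same $M$-cell. We have to show that this relation has at least $\tau(P)$ classes. By \eqref{eq:Phi}, $p\sim p'$ implies
\begin{equation}\label{eq:samecell}
\begin{gathered}
|u(p)-u(p')|\leq\frac1M,\qquad \|y(p)-y(p')\|\leq\frac1M,\\
\|u(p)y(p)-u(p')y(p')\|\leq\frac1M.
\end{gathered}
\end{equation}
The first bound concerns the ordinary distance in $[0,1)$.

We first show that the carry $J$ is linear up to a function that is constant on classes. Apply Lemma~\ref{lem:cramer} with the $k$ coordinate functions in the role of the $\phi_l$ and with $\psi=J$. Suppose that its alternative (b) holds, with a functional $\mu$. Since $\mu$ annihilates affine functions,
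\[ \mu(J)=\mu(q)-\mu(u)=\mu(\theta|p|^2)-\mu(u). \]
Both terms on the right are at most $L/M$ in absolute value. So $|\mu(J)|<1$, although $\mu(J)$ is a nonzero integer. Therefore alternative (a) holds. It gives an integer $1\leq D\leq L$ and a vector $c\in\Z^k$ with entries at most $L$ in absolute value such that
\[ Z(p):=DJ(p)-c\cdot p \]
is constant on each class. The function $Z$ takes integer values, and $|Z(p)|\leq LH+kLN\leq2LH$ on $P$.

Next, define a polynomial map $G\colon\R^k\to\R^d$ by
\[ G(p):=\big(Dq(p)-c\cdot p\big)\,y(p). \]
Multiplying out and using $\theta r=\varepsilon$, we get
\begin{equation}\label{eq:Gcubic}
G(p)=D\varepsilon\,U\big(|p|^2p\big)+(\text{a polynomial map of degree at most }2).
\end{equation}
On $P$ the same map can be written as
\[ G(p)=D\,u(p)y(p)+Z(p)\,y(p). \]
If $p\sim p'$, then $Z(p)=Z(p')$, so \eqref{eq:samecell} gives
\begin{equation}\label{eq:Gflat}
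\|G(p)-G(p')\|\leq\frac{D+|Z(p)|}{M}\leq\frac{3LH}{M}.
\end{equation}

Finally, fix $a\in\{1,\ldots,k\}$. Apply Lemma~\ref{lem:cramer} again, now with all monomials of degree at most $2$ in the role of the $\phi_l$ and with $\psi(p)=|p|^2p_a$. These functions are bounded by $H$ on $P$. Suppose that alternative (b) holds with a functional $\mu$, which we apply to vector-valued functions coordinatewise. Then
\[ v:=\mu\big(|p|^2p\big) \]
is a nonzero vector in $\Z^k$, and $|v|\leq2kHL$. By \eqref{eq:Gcubic} we have $\mu(G)=D\varepsilon\,Uv$. Since $U$ is an isometry,
\[ \varepsilon\leq|\mu(G)|\leq2kHL^2\varepsilon=\frac12. \]
So all coordinates of $\mu(G)$ lie in $[-1/2,1/2]$, and one of them is at least $\varepsilon/d$ in absolute value. That is,
\[ \|\mu(G)\|\geq\frac{\varepsilon}{d}=\frac{1}{4dkHL^2}. \]
However, $\mu(G)$ is an integer combination of differences $G(p)-G(p')$ with $p\sim p'$, and the absolute values of the coefficients add up to at most $L$. Thus \eqref{eq:Gflat} gives
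\[ \|\mu(G)\|\leq\frac{3L^2H}{M}=\frac{3}{13dkHL^2}. \]
This is a contradiction, since $3/13<1/4$.

Therefore alternative (a) holds for every $a$. It provides a polynomial $Q_a$ of degree at most $2$ such that $|p|^2p_a+Q_a(p)$ is constant on each class. With $Q=(Q_1,\ldots,Q_k)$, the map $|p|^2p+Q(p)$ is constant on each class. It takes at least $\tau(P)$ values on $P$, so there are at least $\tau(P)$ classes.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
The polynomial maps $y(p)$ and $q(p)y(p)$ have degrees at most $1$ and $3$, respectively. Replace each of their coefficients by its fractional part, and call the resulting maps $\widetilde{y}$ and $\widetilde{g}$. For $p\in P$ we have
\begin{equation}\label{eq:reduced}
y(p)\equiv\widetilde{y}(p),\qquad
u(p)y(p)=q(p)y(p)-J(p)y(p)\equiv\widetilde{g}(p)-J(p)\widetilde{y}(p),
\end{equation}
because $J(p)$ and all monomials in $p$ are integers.

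Collect $\alpha$, $\beta$, $\theta$, and the coefficients of $\widetilde{y}$ and $\widetilde{g}$ in a vector $\omega\in[0,1)^w$, where $w=O_d(1)$. For $p\in P$, $1\leq i\leq d$, and integers $0\leq h\leq H$, the quantities
\[ q(p),\qquad \widetilde{y}_i(p),\qquad \widetilde{g}_i(p)-h\,\widetilde{y}_i(p) \]
are linear forms in $\omega$. As forms, they depend neither on the copy nor on $j$. There are at most $N^{O_d(1)}$ of them, and each is bounded by $N^{O_d(1)}$ on $[0,1)^w$.

Suppose that we know the integer $\lfloor M\lambda(\omega)\rfloor$ for each of these forms $\lambda$. From $\lfloor Mq(p)\rfloor$ we can read off $J(p)$. Moreover, for every real $t$ the integer $\lfloor M\fr{t}\rfloor$ is the residue of $\lfloor Mt\rfloor$ modulo $M$. By \eqref{eq:q} and \eqref{eq:reduced} we thus know the $M$-cell of $y(p)$ for every $p\in P$. Lemma~\ref{lem:count} shows that there are at most $N^{O_d(1)}$ possibilities.
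\end{proof}

\section{Proof of Theorem~\ref{thm:radial}}
\label{sec:radial}

For part (a) we repeat the previous argument in a simpler form, using only the first component of $\Phi$.

\begin{proof}[Proof of part \textup{(a)}]
Keep $H$ and $L$ from \eqref{eq:parameters}, but now set
\[ \theta:=\frac1{4HL},\qquad M:=5HL^2,\qquad r_j:=\sqrt{j+\theta}. \]
As cells we use the $M$ radial sets on which $\lfloor M\fr{|y|^2}\rfloor$ is constant. Each has density $1/M$ by Lemma~\ref{lem:equi}.

On any copy of $r_jP$, formula \eqref{eq:q} holds with the new $\theta$. Write $p\sim p'$ if $y(p)$ and $y(p')$ are in the same cell, so that $\|q(p)-q(p')\|\leq1/M$. Apply Lemma~\ref{lem:cramer} with the coordinate functions and with $\psi(p)=|p|^2$. In alternative (b) we would have $\mu(q)=\theta\mu(\psi)$ with $1\leq|\mu(\psi)|\leq2HL$. This would give $\|\mu(q)\|\geq\theta$, contradicting $\|\mu(q)\|\leq L/M<\theta$. So alternative (a) holds and some function $|p|^2+b\cdot p$ is constant on each class. Hence the copy meets at least $\chi(P)$ cells.

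The cells met by the copy are determined by the integers $\lfloor Mq(p)\rfloor$, $p\in P$, and each $q(p)$ is a linear form in $(\alpha,\beta,\theta)\in[0,1)^{k+2}$. By Lemma~\ref{lem:count}, at most $N^{O_k(1)}$ collections of cells arise. Lemma~\ref{lem:hitting} gives a family of at most $C_kM(\log N)/\chi(P)$ cells that has a member in each of these collections. The union of the other cells is the required set.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Put $\chi=\chi(P)$ and fix $r>0$. Choose $p_0\in\R^k$ such that the numbers $r|p-p_0|$, $p\in P$, take only $\chi$ values $t_1,\ldots,t_\chi$. For $x\neq0$ define
\[ T_i(x):=\sqrt{|x|^2+t_i^2}\,\frac{x}{|x|}. \]
The map $T_i$ is injective and moves each point by at most $t_i$. Its Jacobian determinant is $(1+t_i^2/|x|^2)^{(d-2)/2}\geq1$, so it does not decrease volume.

Take $\eta<1/\chi$ with $\overline{\delta}(E)>1-\eta$. There are cubes $B$ of arbitrarily large side $R$ with $\vol(B\setminus E)\leq\eta R^d$. For such a cube,
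\[ \vol\{x\in B:T_i(x)\notin E\}\leq\eta R^d+O_{d,t_i}(R^{d-1}). \]
If $R$ is large, these $\chi$ sets miss a subset of $B$ of positive measure. Hence there is $x\neq0$ with $T_i(x)\in E$ for all $i$.

Since $d>k$, we can choose a linear isometry $U\colon\R^k\to\R^d$ whose range is orthogonal to $x$. For each $p\in P$ there is an index $i$ with
\[ |x+rU(p-p_0)|^2=|x|^2+t_i^2=|T_i(x)|^2. \]
As $E$ is radial, it contains all the points $x+rU(p-p_0)$.
\end{proof}

\appendix

\section{Auxiliary lemmas}

The first lemma is a quantitative form of linear duality.

\begin{lemma}\label{lem:cramer}
Let $\sim$ be an equivalence relation on a finite set $P$. Let $\phi_1,\ldots,\phi_s,\psi\colon P\to\Z$ be bounded in absolute value by $H\geq1$, and let $L\geq(s+1)!\,(2H)^{s+1}$. Then one of the following holds.
\begin{itemize}
\item[(a)] There are integers $D\geq1$ and $c_1,\ldots,c_s$, all at most $L$ in absolute value, such that $D\psi-\sum_lc_l\phi_l$ is constant on each equivalence class.
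\item[(b)] There are finitely many pairs $p^{(i)}\sim\widetilde{p}^{\,(i)}$ and integers $m_i$ with $\sum_i|m_i|\leq L$ such that the functional
\[ \mu(f):=\sum_im_i\big(f(p^{(i)})-f(\widetilde{p}^{\,(i)})\big) \]
satisfies $\mu(\phi_1)=\cdots=\mu(\phi_s)=0$ and $\mu(\psi)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
To a function $f$ on $P$ associate the column $(f(p)-f(p'))_{p\sim p'}$, indexed by the ordered pairs of equivalent points. Let $t\leq s$ be the rank of the matrix formed by the columns of $\phi_1,\ldots,\phi_s$. Fix a nonsingular $t\times t$ submatrix, with the convention that the empty matrix has determinant $1$. Border it by the column of $\psi$ and by an arbitrary row. The cofactors of the resulting matrix are integers of absolute value at most $t!\,(2H)^t$.

Suppose that the bordered determinant vanishes for every choice of the added row. Expand it along that row. The cofactors do not depend on the row, and the one belonging to $\psi$ is nonzero. After a possible change of sign, this gives (a).

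Otherwise, fix a row for which the determinant is nonzero. Let $\mu(f)$ be this determinant with the column of $\psi$ replaced by the column of $f$. Then $\mu(\psi)\neq0$, while $\mu(\phi_l)=0$ by the definition of $t$. Expansion along that column shows that $\mu$ has the form required in (b).
\end{proof}

\begin{lemma}\label{lem:count}
Let $M\leq X$ be positive integers. Let $\Lambda$ be a set of at most $X$ linear forms on $\R^w$, each bounded in absolute value by $X$ on $[0,1)^w$. As $\omega$ ranges over $[0,1)^w$, the vector $(\lfloor M\lambda(\omega)\rfloor)_{\lambda\in\Lambda}$ takes at most $(3X^3+1)^w$ values.
\end{lemma}

\begin{proof}
The vector is determined by which of the inequalities $M\lambda(\omega)\geq m$ hold, where $\lambda\in\Lambda$ and $m\in\Z\cap[-MX,MX]$. The number $T$ of these inequalities is at most $3X^3$. Choose one point $\omega$ for each value of the vector. Decrease all right-hand sides slightly, so that at the chosen points no truth value changes and no equality occurs. The chosen points then lie in different open regions of an arrangement of at most $T$ hyperplanes. There are at most $\sum_{i\leq w}\binom{T}{i}\leq(T+1)^w$ such regions \cite[Section~6.1]{Mat02}.
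\end{proof}

\begin{lemma}\label{lem:hitting}
Let $W,t\geq1$. Given at most $W$ subsets of a finite set $\mathcal{C}$, each with at least $t$ elements, there is a set $\mathcal{S}\subseteq\mathcal{C}$ that meets all of them and satisfies
\[ \card\mathcal{S}\leq\frac{2\log(4W)}{t}\card\mathcal{C}. \]
\end{lemma}

\begin{proof}
Put $\eta=\log(4W)/t$. If $\eta\geq1$, take $\mathcal{S}=\mathcal{C}$. Otherwise, include each element in $\mathcal{S}$ independently with probability $\eta$. The probability that one of the given subsets is missed is at most $W\exp(-\eta t)=1/4$. By Markov's inequality, the probability that $\card\mathcal{S}>2\eta\card\mathcal{C}$ is at most $1/2$.
\end{proof}

\begin{lemma}\label{lem:equi}
For every box $B\subseteq[0,1)^{2d+1}$ with sides parallel to the axes, the set $\Phi^{-1}(B)$ has density $\vol(B)$.
\end{lemma}

\begin{proof}
By Weyl's criterion, it is enough to show that the average of
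\[ f(y):=\e\big(a|y|^2+b\cdot y+\fr{|y|^2}\,c\cdot y\big) \]
over $[-R,R]^d$ tends to $0$ for every nonzero $(a,b,c)\in\Z\times\Z^d\times\Z^d$. This is clear if $a=0$ and $c=0$, so assume otherwise. The implied constants below may depend on $a$, $b$, $c$, and $d$.

Cut each line parallel to the first coordinate axis at the points where $|y|^2$ is an integer. Let $I$ be one of the resulting segments on which $|y_1|\geq R^{1/2}$, and let $z$ be its endpoint with the smaller norm. The length of $I$ is $O(R^{-1/2})$. The variable $u=|y|^2-|z|^2$ runs through $[0,1]$ on $I$, and the normalized length measure on $I$ is $(1+O(R^{-1/2}))\,\textup{d}u$. Hence the average of $f$ over $I$ is
\[ \e(b\cdot z)\int_0^1\e\big(u(a+c\cdot z)\big)\,\textup{d}u+O(R^{-1/2}). \]
If $c=0$, then $a\neq0$ and the integral vanishes. If $c\neq0$, then the integral is $O(R^{-1/2})$ as long as $|c\cdot z|\geq R^{1/2}$. The segments that are contained in $[-R,R]^d$ and to which this estimate applies cover the cube up to a set of volume $O(R^{d-1/2})$. So the average of $f$ over the cube is $O(R^{-1/2})$.
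\end{proof}

\end{document}
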